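# A Fully Complete Category of Polynomial Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct from polynomial diagrams a fully complete model of classical propositional linear logic, with all connectives and units and without mix. A diagram is read as a game of one round with payoffs in an abelian group. The atoms and ⊥ are games whose payoffs are linearly independent. In this one interpretation, the first player can force payoff zero and a state in $R$ exactly when $R$ contains the relational denotation of a proof. No innocence, history-freeness, dinaturality or finiteness is required of him.

## Introduction

Hyvernat's category of polynomial diagrams [Hyv12] is a games model of linear logic in which strategies are composed as spans, with no interaction between them. The basic test for a games model is *full completeness* [AJ94]: every morphism between formulas should come from a proof. Hyvernat's model is far from passing it. Any two games are related by the empty simulation, products coincide with coproducts, and ⊥ is the unit of the tensor.

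We show that the absence of interaction is not the obstacle. We keep Hyvernat's tensor and linear arrow, make the additive and exponential choices part of the play, and attach a payoff to each counter move. For ⊥ and for the atoms we take *free* games, whose payoffs satisfy no relation. Each formula $A$ then denotes a game $[\![A]\!]$ whose set of states $|A|$ is its usual relational interpretation. Call $R\subseteq|A|$ *winning* if the first player can ensure that the payoff is zero and that no state outside $R$ is reached.

**Theorem A.** *A set $R\subseteq|A|$ is winning if and only if it contains the relational denotation of a proof of $A$.*

In particular $A$ is provable exactly when the first player can force payoff zero, and this extends to first-order logic. Since supersets of winning sets are winning, "contains" cannot be replaced by "is". We remove the superfluous states in two ways.

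**Theorem B.** *Reflexive games equipped with a totality, and total simulations up to extensional equality, form a fully complete model of classical linear logic.*

**Theorem C.** *Let the atoms have infinitely many states. At each type of the linear λ-calculus with products and both arrows, the minimal winning sets are in bijection with the normal terms. For a formula of linear logic without additive units, the relational denotations of its proofs are exactly the projections of the minimal winning sets of its negative translation.*

Section 1 fixes notation. Section 2 defines the games and proves soundness. Section 3 proves Theorem A, and Section 4 deduces Theorems B and C. Three syntactic lemmas, needed only for Theorem C, are proved in the appendix.

### Related Works

Blass's games [Bla92] put no condition on strategies, and they are incomplete already for the multiplicatives. Full completeness was obtained by restricting the strategies: in [AJ94] for the multiplicatives with mix, and in [AM99] with the additives. Melliès [Mel05] reached all of propositional linear logic, using winning, uniform and innocent strategies on asynchronous games, followed by a quotient. For ludics with exponentials, see [BT10].

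Among models without interaction, full completeness is known for the multiplicatives in totality spaces [Loa94] and in double glued categories [Tan97, SS15]. Hypercoherences add the additives [BHS05]. The recent theorem for Chu spaces [DHPP26] concerns the multiplicatives without units, up to an observational quotient. See also [TAH26] for definability in profunctors. The first five of these works treat uniform families of morphisms, indexed by all interpretations of the atoms. We know of no earlier syntax-free model without interaction that is fully complete for the exponentials.

The nearest relatives of Theorem A are the denotational completeness theorems of Girard [Gir99], Streicher [Str99] and Ehrhard [Ehr04]. They quantify over auxiliary structures, such as a monoid with a pole, which can be instantiated by the syntax. Our proof also passes through a syntactic pole. Its induction is Okada's [Oka99], and its use of fresh variables comes from normalization by evaluation [BS91]. Two steps are new. Contexts can be recovered from sets of elements of a *group*, although resources may cancel there. And the resulting pole is a homomorphic image of a free game, along a map that preserves all the connectives. The second step removes the syntax from the model, and it depends on the explicit formula for the linear arrow of polynomials.

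Several ingredients are borrowed. Our exponential is that of Diller and Nahm, as in de Paiva's categories [dP91]. Without payoffs, the families of sets that a player can force occur in [Hyv04] and as the non-uniform totality spaces of [EJ21]. Closure under double negation follows [Gir87, HS03], and the totality of Section 4 is a weighted form of Loader's [Loa94]. Hedges [Hed14] shows that a Dialectica construction preserves the completeness of a given model without additives, but is never complete with them. His negation exchanges the players, whereas ours is taken relative to a free game.

### Games

As in [Hyv12], the players are Alfred and Dominic. Alfred makes a move and Dominic answers. In a free game, Alfred names a real number and a table of next states, and Dominic names an integer. The payoff is a token that records these choices.

The connectives add and subtract tokens, and Alfred needs them all to cancel. He can achieve this by repeating in one component what Dominic said in another. His moves may be arbitrary set-theoretic functions, and he may inspect their arguments as he likes. Theorem A says that this freedom gains him nothing.

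## 1. Preliminaries, Proofs and Their Denotations

### 1.1. Linear Logic

Fix countably many atoms $X$. The *positive* formulas are
$$X,\qquad 1,\qquad A\otimes B,\qquad \textstyle\bigoplus_{j\in J}A_j,\qquad !A,$$
where $J$ is countable and $A,B,A_j$ are arbitrary formulas. The *negative* formulas are their De Morgan duals, formed with $X^\perp$, ⊥, ⅋, & and ?. The case $J=\emptyset$ gives $0$ and $\top$.

Formulas and proofs are well-founded trees, and sequents are finite. The rules are those of the one-sided calculus of [Gir87], where the rule for & has one premise for each $j\in J$. A formula is *finite* if each $J$ in it has zero or two elements. Its cut-free proofs are then the ordinary ones. We use the axiom of choice freely.

### 1.2. Relations

Fix a countable set $|X|$ for each atom, and put
$$|1|=\{*\},\quad |A\otimes B|=|A|\times|B|,\quad \big|\textstyle\bigoplus_j A_j\big|=\coprod_j|A_j|,\quad |!A|=\mathcal M_f(|A|),\quad |A^\perp|=|A|.$$
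Here $\mathcal M_f$ denotes finite multisets. For a sequent $\Gamma$, let $|\Gamma|$ be the product of the sets of its formulas.

A proof $\pi$ of $\Gamma$ denotes a set $|\pi|\subseteq|\Gamma|$.

- An axiom is the diagonal, and a cut is relational composition.
- The rules for ⊗ and 1 take products, and those for ⅋ and ⊥ rebracket.
- The rule for ⊕ adds a tag, and the rule for & takes the union of its tagged premises.
- Dereliction replaces $i$ by $[i]$, weakening inserts $[\,]$, and contraction adds two multisets.
- Promotion turns $R$ into the set of all $(\vec m_1+\dots+\vec m_r,[i_1,\dots,i_r])$ with $r\ge0$ and $(\vec m_k,i_k)\in R$.

This is the usual model $\mathsf{Rel}$. By a *model* we mean a ∗-autonomous category with products and a linear exponential comonad.

### 1.3. Spans

Up to isomorphism, a span of countable sets is a matrix with entries in $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. These matrices form a model $\mathsf{Span}$, the weighted relational model over $\overline{\mathbb N}$ [LMMP13]. It acts on objects as $\mathsf{Rel}$ does. The promotion of a vector $x$ has the entry $x_{i_1}\cdots x_{i_r}$ at $[i_1,\dots,i_r]$.

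The operations on morphisms are given by sums of products of entries. They are therefore monotone, and taking supports is a structure-preserving functor $\mathsf{Span}\to\mathsf{Rel}$. We write $\|\pi\|$ for the matrix of a proof. Its support is $|\pi|$.

## 2. Polynomials with Payoffs: Linear Structure

### 2.1. Games and Simulations

Let $\Lambda$ be an abelian group with a submonoid $\Lambda_+$.

**Definition 2.1.** A *game over $I$* is a polynomial diagram of sets
$$(I+1)\times\Lambda\ \longleftarrow\ D\ \longrightarrow\ A\ \longrightarrow\ 1 .$$
Thus Alfred has moves $a\in A$ and Dominic has counter moves $d\in D(a)$. Each counter move has a payoff $p(d)\in\Lambda$, and it may have a next state $n(d)\in I$.

The counter moves without a state, and the submonoid $\Lambda_+$, are there for the additive units. The formula $B\otimes\top$ has no states, yet Alfred must still be tested on $B$. Moreover $\top$ should absorb resources without creating them.

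**Definition 2.2.** A *target over $I$* is a pair $x=(\bar x,x^\circ)$ with $\bar x\subseteq\Lambda$ and $x^\circ\subseteq I\times\bar x$. Targets are ordered by inclusion. A target is *solvent* if $\bar x$ meets $\Lambda_+$.

A move $a$ determines a target $x_a$, which consists of the payoffs $p(d)$ and the defined pairs $(n(d),p(d))$ for $d\in D(a)$. The move *forces* $x$ if $x_a\subseteq x$. We write $\mathcal F(P)$ for the set of targets forced by some move of $P$, and $P\equiv Q$ if $\mathcal F(P)=\mathcal F(Q)$. A game is *solvent* if it forces only solvent targets.

A set $R\subseteq I$ is *winning* in $P$ if $(\{0\},R\times\{0\})\in\mathcal F(P)$.

### 2.2. Connectives

**Definition 2.3.** Let $P$, $Q$ and $P_j$ be games over $I$, $K$ and $I_j$.

- The game $\mathbf 1$ over $\{*\}$ has one move and one counter move, with payoff $0$ and state $*$.
- In $P\otimes Q$, over $I\times K$, moves and counter moves are pairs. Payoffs are added. The state is the pair of states, if both exist.
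- In $P\multimap Q$, over $I\times K$, a move consists of a function $f:A_P\to A_Q$ and functions $\varphi_a:D_Q(f(a))\to D_P(a)$, such that $\varphi_a(e)$ has a state whenever $e$ has one. A counter move is a pair $(a,e)$ with $e\in D_Q(f(a))$. Its payoff is $p(e)-p(\varphi_a(e))$. Its state is $(n(\varphi_a(e)),n(e))$, if $e$ has a state.
- In $\bigoplus_jP_j$, over $\coprod_jI_j$, Alfred chooses $j$ and a move of $P_j$, and Dominic answers in $P_j$.
- In $!P$, over $\mathcal M_f(I)$, Alfred makes a move of $P$ and Dominic gives a finite list of answers to it. Payoffs are added. The state is the multiset of states, if all exist.
- In $P^{\mathsf s}$, over $I$, Alfred makes a move of $P$ and names some $c\in\Lambda_+$. Dominic either answers in $P$, or takes the payoff $c$ with no state.

A *simulation* from $P$ to $Q$ is a winning set of $P\multimap Q$. Suppose that $\Lambda=0$ and that all counter moves have states. Our games are then those of [Hyv12] whose moves and transitions do not depend on the current state, with the same ⊗ and ⊸. A nonempty simulation is a simulation relation in the sense of that paper.

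There are matching operations on targets:
$$\begin{aligned}
\mathbb 1&=\big(\{0\},\ \{(*,0)\}\big),\\
x\otimes y&=\big(\bar x+\bar y,\ \{((i,k),g+g') : (i,g)\in x^\circ,\ (k,g')\in y^\circ\}\big),\\
z(x)&=\big(\bar z+\bar x,\ \{(k,g+g') : (i,g)\in x^\circ,\ ((i,k),g')\in z^\circ\}\big),\\
\mathrm{in}_j\,x&=\big(\bar x,\ \{((j,i),g) : (i,g)\in x^\circ\}\big),\\
x^!&=\big(\bar x^{\,*},\ \{([i_1,\dots,i_r],g_1+\dots+g_r) : r\ge0,\ (i_k,g_k)\in x^\circ\}\big).
\end{aligned}$$
Here $\bar x^{\,*}$ is the submonoid generated by $\bar x$. These operations are monotone and preserve solvency.

**Lemma 2.4.** *The families $\mathcal F(\mathbf 1)$, $\mathcal F(P\otimes Q)$, $\mathcal F(\bigoplus_jP_j)$ and $\mathcal F(!P)$ are the upward closures of the targets $\mathbb 1$, $x\otimes y$, $\mathrm{in}_j\,x$ and $x^!$, where $x$ and $y$ are forced in the corresponding components. The family $\mathcal F(P^{\mathsf s})$ consists of the solvent members of $\mathcal F(P)$. Finally,*
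$$\mathcal F(P\multimap Q)=\{z : z(x)\in\mathcal F(Q)\text{ for all }x\in\mathcal F(P)\}.$$
*In particular, all the constructions respect $\equiv$.*

*Proof.* Except for the arrow, this is read off from the targets $x_a$. If $(f,\varphi)$ forces $z$, then $f(a)$ forces $z(x_a)$ for each $a$. Conversely, choose for each $a$ a move $f(a)$ forcing $z(x_a)$. Let $e\in D_Q(f(a))$. If $e$ has a state, then $(n(e),p(e))\in z(x_a)^\circ$, so some $d\in D_P(a)$ with a state satisfies
$$\big((n(d),n(e)),\ p(e)-p(d)\big)\in z^\circ.$$
Otherwise $p(e)\in\bar z+\bar x_a$, so some $d$ satisfies $p(e)-p(d)\in\bar z$. In both cases put $\varphi_a(e)=d$. Then $(f,\varphi)$ forces $z$. ∎

### 2.3. Linear Negation

An *interpretation* consists of $(\Lambda,\Lambda_+)$, a game $G_\perp$ over $\{*\}$, and a game $G_X$ over $|X|$ for each atom. Put
$$\neg P=(P\multimap G_\perp)^{\mathsf s}.$$
This game has the same states as $P$. For targets $z$ and $x$ over the same set, let
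$$\langle z,x\rangle=\big(\bar z+\bar x,\ \{(*,g+g') : (i,g)\in z^\circ,\ (i,g')\in x^\circ\}\big).$$
By Lemma 2.4,
$$\mathcal F(\neg P)=\{z\text{ solvent} : \langle z,x\rangle\in\mathcal F(G_\perp)\text{ for all }x\in\mathcal F(P)\}.\tag{1}$$
The pairing is symmetric. So a solvent game $P$ satisfies $\mathcal F(P)\subseteq\mathcal F(\neg\neg P)$ and $\neg\neg\neg P\equiv\neg P$. Call $P$ *reflexive* if $P\equiv\neg\neg P$.

**Definition 2.5.** For a positive formula $A$, put $[\![A]\!]=\neg\neg P_A$ and $[\![A^\perp]\!]=\neg P_A$, where
$$P_X=G_X^{\mathsf s},\quad P_1=\mathbf 1,\quad P_{A\otimes B}=[\![A]\!]\otimes[\![B]\!],\quad P_{\oplus_jA_j}=\textstyle\bigoplus_j[\![A_j]\!],\quad P_{!A}=\,![\![A]\!].$$

All these games are solvent. Hence, for every formula, $[\![A]\!]$ is a reflexive game over $|A|$, and $[\![A^\perp]\!]\equiv\neg[\![A]\!]$.

**Proposition 2.6.** *In any interpretation, $|\pi|$ is winning in $[\![A]\!]$ for every proof $\pi$ of $A$. Reflexive games over countable sets, with simulations, form a model. The forgetful functor to $\mathsf{Rel}$ preserves its structure.*

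*Proof.* Let $R\subseteq|A_1|\times\dots\times|A_n|$. Applying $(\{0\},R\times\{0\})$ to targets $x_1,\dots,x_k$ gives a target $R(x_1,\dots,x_k)$ over the remaining factors. Call $R$ *valid* if $R(x_1,\dots,x_n)\in\mathcal F(G_\perp)$ whenever $x_k\in\mathcal F[\![A_k^\perp]\!]$ for all $k$. We have
$$R(x_1,\dots,x_n)=\langle R(x_1,\dots,x_{n-1}),x_n\rangle,$$
and similarly in each other argument. So (1) has two consequences.

(a) $R$ is valid if and only if $R(x_1,\dots,x_{n-1})\in\mathcal F[\![A_n]\!]$ for all such $x_1,\dots,x_{n-1}$. For $n=1$, valid means winning.

(b) If $A_k$ is negative, it suffices to test $x_k\in\mathcal F(P_{A_k^\perp})$, and hence the generating targets of Lemma 2.4. This reduction can be made in several arguments, one after another.

We check that each rule preserves validity. Below, $z$ and $z'$ denote the premises applied to targets for their side formulas.

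Axioms are valid by (1). For a cut on $A$, (a) gives $z\in\mathcal F[\![A]\!]$ and $z'\in\mathcal F[\![A^\perp]\!]$, and the conclusion evaluates to $\langle z,z'\rangle$.

For 1, ⊗ and ⊕, with principal formula $A$, the conclusion applied to its side targets is $\mathbb 1$, $z\otimes z'$ or $\mathrm{in}_j\,z$. This lies in $\mathcal F(P_A)\subseteq\mathcal F[\![A]\!]$. For promotion, (b) lets us take side targets of the form $y^!$. The conclusion applied to them is $z^!$, which again lies in $\mathcal F(P_A)$.

For ⊥, ⅋ and &, we test the principal formula against $\mathbb 1$, $y\otimes y'$ or $\mathrm{in}_j\,y$. The result is a value of a premise. For ⊤ there is nothing to test. For weakening, dereliction and contraction, we test against $y^!$. The result contains the value of the premise at no further argument, at $y$, or at $(y^!,y^!)$, respectively.

This proves the first claim. The argument allows arbitrary reflexive games as atoms. By (a) and Lemma 2.4, it also allows arbitrary simulations between them as extra axioms. So the structural morphisms of $\mathsf{Rel}$ are simulations, and its operations on morphisms preserve simulations. The required equations hold because they hold in $\mathsf{Rel}$. ∎

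### 2.4. Free Games

Let $h:\Lambda\to\Lambda'$ be a homomorphism with $h(\Lambda_+)=\Lambda'_+$. Write $hP$ for the game $P$ with $h$ applied to its payoffs. The games $hG_\perp$ and $hG_X$ form a second interpretation, which we denote by $[\![-]\!]'$.

**Lemma 2.7.** *For every formula, $h[\![A]\!]\equiv[\![A]\!]'$. Hence a winning set of $[\![A]\!]$ is winning in $[\![A]\!]'$.*

*Proof.* The moves, counter moves and states of $\mathbf 1$, ⊗, ⊸, ⊕ and ! do not depend on the payoffs, and their payoffs are sums and differences. So $h$ commutes exactly with these constructions. Also $h(P^{\mathsf s})\equiv(hP)^{\mathsf s}$, because $h(\Lambda_+)=\Lambda'_+$. The first claim follows by induction, using Lemma 2.4. The second follows from $h(0)=0$. ∎

**Definition 2.8.** In the *free interpretation*, the game $G_X$, where $X$ is an atom or ⊥, is as follows.

- Alfred names a real number $a$ and a partial function $s:\mathbb N\rightharpoonup|X|$.
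- Dominic names $n\in\mathbb N$.
- The state is $s(n)$, if it is defined. The payoff is a symbol $e(X,a,s,n)$, called a *token*.

The group $\Lambda$ is the free abelian group on the tokens and on further symbols $c_0,c_1,\dots$, called *coins*. The submonoid $\Lambda_+$ is generated by the coins.

Since $\Lambda$ has rank $2^{\aleph_0}$, the payoffs may also be taken to be real numbers.

For example, the sequent $\vdash1,1$, which mix would prove, is not valid here. Take the target of a move of $G_\perp$ and add the payoff $c_0$. This gives some $x\in\mathcal F[\![\perp]\!]$. Every element of $\bar x+\bar x$ is a sum of two generators, whereas every target forced in $G_\perp$ contains a single token.

## 3. Definability

In the rest of the paper, $[\![-]\!]$ is the free interpretation.

**Theorem 3.1 (Theorem A).** *Let $C$ be a formula. A set $R\subseteq|C|$ is winning in $[\![C]\!]$ if and only if $|\pi|\subseteq R$ for some proof $\pi$ of $C$. The proof can be chosen cut-free, with atomic axioms.*

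One direction is Proposition 2.6. For the other, we map the free interpretation to one in which payoffs record the use of hypotheses. All proofs in Sections 3.1 to 3.3 are cut-free with atomic axioms, and exchange is left implicit.

### 3.1. Payoffs as Contexts

Fix a countable set $\mathcal S$ of formulas that contains $C$ and the atoms, and is closed under subformulas and negation. For each $A\in\mathcal S$, take a countably infinite supply of *linear* variables and another of *reusable* variables. We write $A_v$ for the formula of the variable $v$.

Let $\Lambda'$ be the free abelian group on the symbols $v$ and $v{\cdot}i$, where $v$ is a variable and $i\in|A_v|$. It is countable. Let $\Lambda'_+$ be generated by the symbols $v$.

A variable $v$ *occurs* in $g\in\Lambda'$ if $v$ or some $v{\cdot}i$ has a nonzero coefficient in $g$. The *count* of $v$ in $g$ is the sum of these coefficients. Each variable has a solvent target over $|A_v|$:
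$${\uparrow}v=\big(\{v\}\cup\{v{\cdot}i : i\in|A_v|\},\ \{(i,v{\cdot}i) : i\in|A_v|\}\big).$$

A *context* $\Gamma$ is a finite list of variables, possibly with repetitions. We read it as a sequent, in which a linear $v$ stands for $A_v$ and a reusable $w$ stands for $?A_w$. The *cost* $c(\gamma)\in\Lambda'$ of $\gamma\in|\Gamma|$ is a sum over its entries. An entry $i$ at a linear $v$ contributes $v{\cdot}i$. An entry $[i_1,\dots,i_r]$ at a reusable $w$ contributes $w{\cdot}i_1+\dots+w{\cdot}i_r$. For a proof $\pi$ of $\vdash\Gamma,\Delta$, put
$$|\pi|_\Gamma=\{(\delta,c(\gamma)) : (\gamma,\delta)\in|\pi|\}\ \subseteq\ |\Delta|\times\Lambda'.$$
This set is unchanged if we add a reusable variable to $\Gamma$ by weakening, or merge two copies of one by contraction.

**Definition 3.2.** A solvent target $x$ is *tame* if only finitely many variables occur in $\bar x$, and the count of each linear variable is constant on $\bar x$.

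By solvency these counts are nonnegative. The *context* $\Gamma(x)$ of a tame target lists each linear variable as many times as its count, and each reusable variable occurring in $\bar x$ once.

**Lemma 3.3.** *Let $y$ and $z$ be solvent, and let $\bar x=\bar y+\bar z$. Then $x$ is tame if and only if $y$ and $z$ are. In that case $\Gamma(x)$ is $\Gamma(y),\Gamma(z)$ with repeated reusable variables merged.*

*Proof.* A homomorphism is constant on a sum of two nonempty sets exactly when it is constant on both, and then the values add. It remains to see that the variables occurring in $\bar x$ are those occurring in $\bar y$ or in $\bar z$. One inclusion is clear. For the other, take $g\in\bar y\cap\Lambda'_+$ and $g'\in\bar z\cap\Lambda'_+$. Suppose $v$ does not occur in $\bar x$. Then it does not occur in $g+g'$, and so, by positivity, in neither $g$ nor $g'$. Since $\bar y+g'$ and $g+\bar z$ are contained in $\bar x$, it occurs in neither $\bar y$ nor $\bar z$. ∎

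### 3.2. Good Targets

**Definition 3.4.** A target $x$ over $|\Delta|$ is *good for the sequent $\Delta$* if it is solvent and one of the following holds:

- $x$ is not tame;
- $x$ is tame, and some proof $\pi$ of $\vdash\Gamma(x),\Delta$ satisfies $|\pi|_{\Gamma(x)}\subseteq x^\circ$.

For a list $\Theta$ of distinct variables, let ${\Uparrow}\Theta$ be the tensor of the targets ${\uparrow}v$ for its linear variables and $({\uparrow}w)^!$ for its reusable ones. This is a tame target over $|\Theta|$ with context $\Theta$, and
$$({\Uparrow}\Theta)^\circ=\{(\theta,c(\theta)) : \theta\in|\Theta|\}.$$

**Lemma 3.5.**

1. *A target containing a good target is good.*
2. *If $x$ is good for $A$, and $v$ is a variable of either kind with $A_v=A$, then $\langle x,{\uparrow}v\rangle$ is good for the empty sequent.*
3. *Let $x$ be a tame target over $|\Theta|$, where $\Theta$ is a list of distinct variables not occurring in $\bar x$. If $\langle x,{\Uparrow}\Theta\rangle$ is good for the empty sequent, then $x$ is good for the sequent $\Theta$.*

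*Proof.* (1) Let $x\subseteq x'$, with $x$ good and $x'$ tame. Then $x$ is tame with the same linear counts. So $\Gamma(x')$ adds only reusable variables to $\Gamma(x)$, and we use weakening.

(2) Suppose $\langle x,{\uparrow}v\rangle$ is tame. By Lemma 3.3, $x$ is tame, so it comes with a proof $\pi$ of $\vdash\Gamma(x),A$. If $v$ is linear, regard $A$ as one more copy of $v$. If $v$ is reusable, apply dereliction, followed by contraction if $v$ is already in $\Gamma(x)$. By Lemma 3.3 the resulting context is that of $\langle x,{\uparrow}v\rangle$. The costs of the new proof are $c(\gamma)+v{\cdot}i$ for $(\gamma,i)\in|\pi|$. They appear in $\langle x,{\uparrow}v\rangle^\circ$ because $(i,c(\gamma))\in x^\circ$.

(3) By Lemma 3.3, $\langle x,{\Uparrow}\Theta\rangle$ is tame with context $\Gamma(x),\Theta$. Let $\pi$ be the proof that makes it good. For each $(\gamma,\theta)\in|\pi|$ there is $(\theta',g)\in x^\circ$ with
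$$c(\gamma)+c(\theta)=g+c(\theta').$$
No variable of $\Theta$ occurs in $c(\gamma)$ or in $g$. Hence $c(\theta)=c(\theta')$ and $c(\gamma)=g$. The variables of $\Theta$ are distinct, so $\theta=\theta'$. Thus $(\theta,c(\gamma))\in x^\circ$, as required. ∎

The next lemma is the only place where freeness is used.

**Lemma 3.6.** *There is a homomorphism $h:\Lambda\to\Lambda'$ with $h(\Lambda_+)=\Lambda'_+$ and the following properties. For each atom $X$, the family $\mathcal F(hG_X)$ consists of the targets good for $X$. The family $\mathcal F(hG_\perp)$ consists of the targets good for the empty sequent.*

*Proof.* Map the coins onto the symbols $v$. Now fix $X$, an atom or ⊥, and fix $s:\mathbb N\rightharpoonup|X|$. A sequence $(g_n)$ in $\Lambda'$ determines the target
$$\big(\{g_n : n\in\mathbb N\},\ \{(s(n),g_n) : s(n)\text{ is defined}\}\big).$$
Let $E_s$ be the set of sequences whose target is good. It has at most $2^{\aleph_0}$ elements. It is nonempty, because a sequence of distinct symbols $v$ gives a solvent target that is not tame. Choose a surjection $a\mapsto(g^a_n)$ from $\mathbb R$ onto $E_s$, and put
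$$h(e(X,a,s,n))=g^a_n.$$

The target of each move of $hG_X$ is now good, and so is each forced target, by Lemma 3.5(1). Conversely, let $x$ be good. The sets $\bar x$ and $x^\circ$ are countable, and $\bar x$ is nonempty. Enumerate their disjoint union, allowing repetitions. This gives a function $s$ and a sequence in $E_s$ whose target is $x$. ∎

### 3.3. From Targets to Proofs

Let $[\![-]\!]'$ be the interpretation obtained from this $h$. In this subsection, $\neg$ and $P_A$ refer to it.

**Lemma 3.7.** *For each $A\in\mathcal S$:*

- *(U) ${\uparrow}v\in\mathcal F[\![A]\!]'$ for every variable $v$ with $A_v=A^\perp$;*
- *(D) every $x\in\mathcal F[\![A]\!]'$ is good for $A$.*

*Proof.* Let $A$ be positive. We treat $A$ and $A^\perp$ together, assuming (U) and (D) for the immediate subformulas of $A$ and their duals.

*Step 1: every target in $\mathcal F(P_A)$ is good for $A$.* For atoms this is Lemma 3.6. Otherwise, by Lemma 3.5(1), it suffices to consider a generating target from Lemma 2.4. It is solvent, and we may assume that it is tame.

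- The target $\mathbb 1$ has the empty context. Use the rule for 1.
- If $y\otimes z$ is tame, so are $y$ and $z$, and (D) provides a proof for each. Apply the rule for ⊗, and contract repeated reusable variables. By Lemma 3.3 the context is $\Gamma(y\otimes z)$. Costs add, which gives the required inclusion.
- The target $\mathrm{in}_j\,y$ has the same context as $y$. Use (D) and the rule for ⊕.
- If $y^!$ is tame, all its linear counts vanish, because $0$ is one of its payoffs. Then $y$ is tame with the same context $\Gamma$, which has only reusable variables. So the proof $\pi$ given by (D) can be promoted. The pairs of the promoted proof are the $([i_1,\dots,i_r],g_1+\dots+g_r)$ with $(i_k,g_k)\in|\pi|_\Gamma$. They lie in $(y^!)^\circ$.

*Step 2: every $x\in\mathcal F(\neg P_A)$ is good for $A^\perp$.* Such an $x$ is solvent, and we may assume that it is tame. If $A$ is not a sum, choose a list $\Theta$ of distinct variables not occurring in $\bar x$, as follows.

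| $A$ | $\Theta$ | last rule |
|---|---|---|
| $X$ | one linear variable, of formula $X^\perp$ | none |
| $1$ | empty | ⊥ |
| $B\otimes B'$ | two linear variables, of formulas $B^\perp$ and $B'^\perp$ | ⅋ |
| $!B$ | one reusable variable, of formula $B^\perp$ | none |

In each case ${\Uparrow}\Theta\in\mathcal F(P_A)$. For an atom, this holds because the axiom makes ${\Uparrow}\Theta$ good for $X$. In the other cases it follows from (U) and Lemma 2.4. By (1) and Lemma 3.6, $\langle x,{\Uparrow}\Theta\rangle$ is good for the empty sequent. By Lemma 3.5(3), $x$ is good for $\Theta$. The rule in the last column makes it good for $A^\perp$.

Now let $A=\bigoplus_jB_j$, and put
$$x_j=\big(\bar x,\ \{(i,g) : ((j,i),g)\in x^\circ\}\big).$$
Take a linear variable $v$ of formula $B_j^\perp$ that does not occur in $\bar x$. By (U), we have $\mathrm{in}_j{\uparrow}v\in\mathcal F(P_A)$. So $\langle x_j,{\uparrow}v\rangle=\langle x,\mathrm{in}_j{\uparrow}v\rangle$ is good, and $x_j$ is good for $B_j^\perp$ by Lemma 3.5(3). All the $x_j$ have the same context $\Gamma(x)$. The rule for & therefore combines their proofs into one that makes $x$ good. If $J$ is empty, this is the rule for ⊤.

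*Step 3.* Step 2 is (D) for $A^\perp$. By Step 1 and Lemma 3.5(2), we have ${\uparrow}v\in\mathcal F(\neg P_A)$ whenever $A_v=A$. This is (U) for $A^\perp$. By Step 2 and Lemma 3.5(2), we have ${\uparrow}v\in\mathcal F(\neg\neg P_A)$ whenever $A_v=A^\perp$. This is (U) for $A$.

Finally, let $x\in\mathcal F(\neg\neg P_A)$ be tame. Take a linear variable $v$ of formula $A$ that does not occur in $\bar x$. Since ${\uparrow}v\in\mathcal F(\neg P_A)$, the target $\langle x,{\uparrow}v\rangle$ is good. Lemma 3.5(3) gives (D) for $A$. ∎

*Proof of Theorem 3.1.* Let $R$ be winning in $[\![C]\!]$. By Lemma 2.7 it is winning in $[\![C]\!]'$. By (D), the target $(\{0\},R\times\{0\})$ is good for $C$. It is tame and its context is empty. So some proof $\pi$ of $\vdash C$ satisfies $|\pi|\times\{0\}\subseteq R\times\{0\}$. ∎

### 3.4. Provability

Taking $R=|C|$ gives a completeness theorem of the kind sought in [Bla92], where the strategy may depend on the games assigned to the atoms.

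It also covers quantifiers. Take a countable first-order language with infinitely many constants. Regard the closed atomic formulas as atoms, and read ∃ and ∀ as ⊕ and & over the closed terms.

**Corollary 3.8.** *For a sentence $C$ of first-order classical linear logic, the following are equivalent.*

1. *$C$ is provable.*
2. *In every interpretation, Alfred has a move in the game of $C$ all of whose counter moves have payoff zero.*
3. *He has such a move in the free interpretation.*

*Proof.* By Proposition 2.6 and Theorem 3.1, we need only compare first-order proofs with proofs using countable additives. A first-order proof gives one of the second kind by substituting closed terms for its variables. For the converse, use induction on a cut-free proof. At a rule for ∀, keep only the premise for a constant that is absent from the conclusion, and turn that constant into an eigenvariable. ∎

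## 4. Full Completeness

### 4.1. Total Simulations

For $x,y\in\overline{\mathbb N}^I$, write $x\perp y$ if $\sum_ix_iy_i=1$. A *totality* on $I$ is a set $\tau$ of vectors with $\tau=\tau^{\perp\perp}$. Its elements are called *total*, and those of $\tau^\perp$ are called *tests*. A matrix between two totalities is *total* if it sends total vectors to total vectors.

Negation of totalities is $\tau\mapsto\tau^\perp$. The positive connectives are the biorthogonal closures of the vectors $1$, $x\otimes y$, $\mathrm{in}_j\,x$ and $x^!$. This gives a model over $\mathsf{Span}$, a tight orthogonality category in the sense of [HS03]. Indeed, the proof of Proposition 2.6 applies with vectors in place of targets and $\{1\}$ in place of $\mathcal F(G_\perp)$. The inclusions used there for weakening and dereliction become equalities.

Two total vectors are *extensionally equal*, written $x\approx x'$, if they agree on the support of every test. This applies to total matrices, which are the total vectors of the linear arrow.

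**Lemma 4.1.** *If $x$ and $x'$ are total and the support of $x$ is contained in that of $x'$, then $x\approx x'$. The relation $\approx$ is a congruence for all the operations of the model.*

*Proof.* Let $y$ be a test. There is exactly one $i$ with $x_iy_i\neq0$, and there $x_i=y_i=1$. Then $x'_i\ge1$. Since $x'\perp y$, we get $x'_i=1$, and $x'$ vanishes on the rest of the support of $y$. This proves the first claim.

If $x\approx x'$, their pointwise maximum $x''$ is orthogonal to every test, so it is total. Any operation $F$ of the model is monotone and preserves totality. By the first claim, $F(x)\approx F(x'')\approx F(x')$. The same argument applies to operations with several arguments. ∎

**Definition 4.2.** The category $\mathsf{TSim}$ has as objects the pairs $(P,\tau)$, where $P$ is a reflexive game over a countable set and $\tau$ is a totality on that set. A *total simulation* is a total matrix whose support is a simulation. The morphisms are the total simulations modulo $\approx$, composed as spans.

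An atom $X$ is interpreted by $[\![X]\!]$ with any fixed totality, for instance the set of unit vectors.

**Theorem 4.3 (Theorem B).** *The category $\mathsf{TSim}$ is a model of classical linear logic, with countable products. For all formulas $A$ and $B$, every morphism from the interpretation of $A$ to that of $B$ is the denotation of a proof of $\vdash A^\perp,B$.*

*Proof.* The connectives act separately on games and on totalities. Taking supports preserves the structure, so by Proposition 2.6 the total simulations form a model. By Lemma 4.1, so does the quotient.

Let $f$ be a total simulation from $A$ to $B$. Its support is valid for $\vdash A^\perp,B$, and hence winning for the formula $A^\perp$ ⅋ $B$. By Theorem 3.1 it contains $|\pi|$ for some proof $\pi$ of that formula. Now $\|\pi\|$ is total and its support is $|\pi|$. Lemma 4.1 gives $f\approx\|\pi\|$. Since $\pi$ can be chosen cut-free, it ends with the rule for ⅋, and the premise of that rule is the required proof. ∎

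The quotient identifies two proofs only when they are already extensionally equal as total matrices. It separates, for example, the two booleans of $1\oplus1$. The games add no equations between proofs.

### 4.2. Minimal Winning Sets

We now describe the relational denotations of proofs without any quotient. In this subsection formulas are finite and every $|X|$ is infinite.

The *implicative* formulas are given by
$$N\ ::=\ X\ \mid\ N\multimap N\ \mid\ {!N}\multimap N\ \mid\ N\mathbin{\&}N.$$
They are the types of the linear λ-calculus with products, a linear arrow and an intuitionistic arrow. By a *normal term* we mean an η-long β-normal term, up to renaming of bound variables.

Let $A$ be a formula without additive units, and let $o$ be an atom that does not occur in it. Write ${\sim}N$ for $N\multimap o$. Define implicative formulas $A^-$ and $A^+={\sim}A^-$ by
$$\begin{aligned}
X^-&={\sim}X, & (X^\perp)^-&=X,\\
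1^-&=o, & \perp^-&={\sim}o,\\
(A\otimes B)^-&=A^+\multimap{\sim}B^+, & (A\mathbin{⅋}B)^-&={\sim}(A^-\multimap{\sim}B^-),\\
(A\oplus B)^-&=A^-\mathbin{\&}B^-, & (A\mathbin{\&}B)^-&={\sim}(A^+\mathbin{\&}B^+),\\
(!A)^-&={!(A^+)}\multimap o, & (?A)^-&={\sim}({!(A^-)}\multimap o).
\end{aligned}$$
Substituting ⊥ for $o$ makes $A^+$ canonically isomorphic to $A$. So erasing the states of $o$ defines a projection $\varepsilon:|A^+|\to|A|$.

**Theorem 4.4 (Theorem C).**

1. *For implicative $N$, the map $t\mapsto|t|$ is a bijection from the closed normal terms of type $N$ to the minimal winning sets of $[\![N]\!]$.*
2. *For $A$ without additive units, a set $R\subseteq|A|$ equals $|\pi|$ for some proof $\pi$ of $A$ if and only if $R=\varepsilon(S)$ for some minimal winning set $S$ of $[\![A^+]\!]$.*

*Proof.* By Theorem 3.1 and Lemma A.1, the winning sets of $[\![N]\!]$ are the supersets of the sets $|t|$. By Lemma A.2, distinct normal terms have incomparable denotations. This proves (1). Part (2) follows from (1) and Lemma A.3. ∎

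## Concluding Remarks

### Faithfulness

Theorem 4.4(1) is a full and faithful completeness theorem. For classical linear logic as a whole we claim only fullness, since $\mathsf{TSim}$ inherits all the equations of the totality model. A faithful version would need a finer base than $\mathsf{Span}$, together with an analogue of Lemma 2.7 for it.

### Smaller Games and Other Base Categories

Alfred has continuum many moves in a free game because Lemma 3.6 enumerates sequences of payoffs. We do not know whether countably many would suffice for Theorem A.

Definition 2.3 uses only dependent sums, dependent products, coproducts and lists, in keeping with the locally cartesian closed setting of [Hyv12]. Our proofs use choice and excluded middle, and we leave open whether completeness holds over other base categories.

## Appendix A. Normal Terms and the Negative Translation

We keep the conventions of Section 4.2. Terms have linear and reusable variables, as in [Bar96]. We write $\lambda!v.t$ and $t\,{!u}$ for abstraction and application at the intuitionistic arrow. We use the standard facts that terms normalize, and that relational denotations are invariant under βη-conversion, cut elimination and expansion of axioms.

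**Lemma A.1.** *The proofs of an implicative formula $N$ and the closed normal terms of type $N$ have the same denotations.*

*Proof.* A term gives a proof with the same denotation. For the converse we use the polarity argument of [Sch91]. In a cut-free proof of $N$ with atomic axioms, each formula is an *output* $M$ or $!M$, or an *input* $M^\perp$ or $?M^\perp$, with $M$ implicative.

No provable sequent consists only of inputs, since the last rule would have a premise of the same kind. Working upward from the conclusion, every sequent of the proof therefore has exactly one output.

If the output is $!M$, then all inputs begin with ?. This follows by induction on the proof: a last rule other than promotion, weakening or contraction would have a premise with output $!M$ and an input not beginning with ?. So such a sequent is proved by a promotion followed by structural rules. The usual translation into natural deduction now gives a term, which we normalize. ∎

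**Lemma A.2.** *If $s$ and $t$ are closed normal terms of the same type and $|s|\subseteq|t|$, then $s=t$.*

*Proof.* A state of an implicative formula is a sequence $\sigma$ of arguments and product tags, followed by a state of an atom $X$. Since $|X|$ is infinite, we can injectively code the pairs $(v,\sigma)$, for $v$ a variable of the λ-calculus, by states $\ulcorner v,\sigma\urcorner\in|X|$. Give each variable the value
$$\rho(v)=\{(\sigma,\ulcorner v,\sigma\urcorner) : \sigma\text{ a sequence for the type of }v\}.$$
Let $|s|\rho$ be the value of an open term in this environment. We show by induction on the normal term $s$ that $|s|\rho$ is nonempty, and that $|s|\rho\subseteq|t|\rho$ implies $s=t$ for every normal $t$ of the same type.

For abstractions, rename both bound variables to a fresh $v$. Then apply both sides to $\rho(v)$, or to $\mathcal M_f(\rho(v))$, to obtain the values of the bodies. Pairs are treated componentwise.

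At an atomic type, $s$ is a variable $v$ followed by eliminations. Its value is the set of $\ulcorner v,\sigma\urcorner$ with $\sigma$ in a product of sets. The factors are $|u|\rho$ for a linear argument $u$, $\mathcal M_f(|u|\rho)$ for an argument $!u$, and a single tag for a projection. They are nonempty by induction. So the inclusion forces $t$ to have the same head and the same projections, and it gives an inclusion between the values of corresponding arguments. The induction hypothesis applies to these. ∎

**Lemma A.3.** *The denotations of the proofs of $A$ are the sets $\varepsilon(|t|)$, for $t$ a closed normal term of type $A^+$.*

*Proof.* Each cut-free rule commutes with erasing the states of $o$. So $\varepsilon(|t|)$ is the denotation of $t$ with ⊥ substituted for $o$. Through the canonical isomorphism, this is the denotation of a proof of $A$.

Conversely, take a cut-free proof of $\vdash A_1,\dots,A_n$ with atomic axioms. We translate it into a term of type $o$ with linear variables of types $A_1^-,\dots,A_n^-$. In the table, $k$ is the variable of the principal formula, and $s,t$ translate the premises, with active variables $a,b$. We put $\hat a=\lambda f.\,f\,{!a}$.

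| rule | term |
|---|---|
| axiom | $k\,x$, where $k:{\sim}X$ and $x:X$ |
| 1 | $k$ |
| ⊥ | $k\,t$ |
| ⊗ | $k\,(\lambda a.s)\,(\lambda b.t)$ |
| ⅋ | $k\,(\lambda a.\lambda b.t)$ |
| ⊕ | $t[\mathrm{pr}_j\,k/a]$ |
| & | $k\,\langle\lambda a.s,\lambda b.t\rangle$ |
| dereliction, weakening | $k\,(\lambda!a.t)$ |
| contraction of $k_1,k_2$ | $k\,(\lambda!a.\,t[\hat a/k_1,\hat a/k_2])$ |
| promotion, with side variables $k_1,\dots,k_r$ | $k_1(\lambda!a_1.\cdots k_r(\lambda!a_r.\ k\,{!(\lambda a.\,t[\hat a_1/k_1,\dots,\hat a_r/k_r])})\cdots)$ |

When $o$ has a single state, $|A_i^-|$ is identified with $|A_i|$, and each line acts on relations exactly as the corresponding rule of Section 1.2. For a proof $\pi$ of $A$, abstracting the remaining variable and normalizing gives a term $t$ of type $A^+$ with $\varepsilon(|t|)=|\pi|$. ∎
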